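\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bk}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\medskip}

\begin{document}
\begin{center}
{\LARGE BRST Cohomology and the Infrared}

\vspace{.3cm}
{\LARGE Central Charge of QCD$_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}\noindent
The BRST constraints of massless QCD$_2$ select a coset conformal theory,
which is conjectured to be its infrared limit. Starting from the equal-time
Hamiltonian, we prove that the leading low-temperature pressure is that of
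this coset, for every simple gauge group and quark representation. For
$SU(N)$ with one flavour we bound the remainder at all temperatures by the
pressure of $N-1$ massive free bosons.
\end{abstract}

\section{Introduction}

Non-Abelian bosonization turns massless $QCD_2$ into a product of a
conformal sector and a perturbed Wess-Zumino-Witten [WZW] model, the
$\beta$-sector \cite{AA}. Cabra, Rothe and Schaposnik \cite{CRS} constructed
the nilpotent BRST charges of this formulation and found their currents to be
chiral at every coupling. The BRST conditions reduce the conformal sector to a
coset theory \cite{KS,HR}. They were then used to study the vacuum, on the
assumption that the $\beta$-sector plays no part at low energy \cite{AR,CR}.

This assumption has remained the central difficulty. Kutasov and Schwimmer
\cite{KuS} separated a massless and a massive sector in light-cone
quantization. Delmastro, Gomis and Yu \cite{DGY} argued that the theory is
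gapped exactly when the coset central charge vanishes, and conjectured that
the coset is the whole infrared theory; see also \cite{KORS,DG}. Lattice
calculations support this in examples \cite{KNN,DGPS,FH26}. Symmetry shows
that the coset is present, but does not exclude further massless modes.
Light-cone arguments do not exclude them from the equal-time theory either,
since they omit zero modes whose effects can be large \cite{HP,FKKVW}.

The purpose of this paper is to prove the conjecture at the level of the
central charge, defined by the low-temperature pressure. We first show that
the equal-time Hamiltonian on an interval is unitarily equivalent to the
light-cone Hamiltonian plus one explicit zero-mode term. We then show that
this term cannot lower the energy of thermal excitations. No expansion in
the coupling, in $1/N$ or in the number of flavours is made.

\section{Equal-time formulation of $QCD_2$}

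Let $G$ be compact, simple and simply connected. The quarks are massless
Majorana fermions in a non-trivial real representation $R$; a Dirac quark
counts as a representation plus its conjugate. We work on $0\le x\le L$ with
reflecting boundary conditions. The two chiralities then form one chiral
antiperiodic field $\psi(u)$ on a circle of length $2L$, with Fock space
$\cF$. For $f=\sum f_ne^{i\pi nu/L}$ the colour currents
$J^a(f)=\sum f_nJ^a_n$ satisfy\footnote{Long roots have squared length 2, so
that $tr\,t^at^b=\delta^{ab}$ for the fundamental of $SU(N)$, and
$D=\partial-ieA$, as in \cite{CRS}. We put $d=\dim G$, $\kappa=k+h^\vee$,
$\alpha=kd/4\pi^2$ and $\hat f(p)=\int fe^{-ipu}du$. Colour indices are summed
in quadratic expressions. We write $\|X\|^2=\av{X^\dagger X}$ in the state
under consideration, pure or mixed. The letter $C$ denotes constants.}
\be
[J^a(f),J^b(\tilde f)]=if^{abc}J^c(f\tilde f)
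+\frac{k}{2\pi i}\,\delta^{ab}\int\tilde f\,df .
\ee
The free stress tensor splits as $\Theta^F=\Theta+\Theta^B$, where $\Theta$ is
the Sugawara tensor. The central charges of $\Theta$ and $\Theta^B$ are
\be
c=\frac{kd}{\kappa},\qquad c_B=\frac12\dim R-c .
\ee
All three tensors include their Casimir energy, so that
$H_0\equiv\Theta(1)=\frac{\pi}{L}(L_0-\frac{c}{24})$. Correspondingly
\be
\cF=\bigoplus_\lambda\cB_\lambda\otimes\cH_\lambda ,
\ee
with finitely many integrable modules $\cH_\lambda$ of level $k$. The coset
space $\cB_\lambda$ is the BRST cohomology of the conformal sector of
\cite{CRS}, at ghost number zero and relative to the zero modes, when the
negative-level currents act on the Weyl module of the dual weight
\cite{KS,HR,FGZ}. We use this only to interpret the result.

In the gauge $A_1=0$, Gauss' law gives the electric field $eJ(1_{[-x,x]})$
and restricts the states to singlets (compare \cite{HI}). The Hamiltonian is
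$\Theta^B(1)+H$, with
\be\label{H}
H=H_0+\frac{e^2}{2}\int_0^Ldx\,\cE([-x,x]) .
\ee
Here $\cE(I)$ is the renormalized square of $J(1_I)$, defined below.

Let $Z$ be the partition function at temperature $T$ and $E_0$ the ground
state energy. We shall prove that $\epsilon_0=\lim E_0/L$ exists, and that
the upper and lower limits $p_\pm(T)$ of $\epsilon_0+(T/L)\log Z$ as
$L\to\infty$ satisfy, for every $e>0$,
\be\label{main}
\frac{\pi}{6}c_BT^2\le p_-(T)\le p_+(T)\le\frac{\pi}{6}c_BT^2+o(T^2),
\qquad T\to0 .
\ee
For $SU(N)$ with one fundamental Dirac quark, the theory of \cite{CRS}, one
has $c_B=1$. In this case we shall prove, for all $T>0$,
\be\label{one}
0\le p_\pm(T)-\frac{\pi}{6}T^2\le-(N-1)\,T\int_{-\infty}^\infty\frac{dq}{2\pi}
\log\left(1-e^{-\sqrt{q^2+m^2}/T}\right),
\ee
where $m^2=e^2(N+1)/\pi$.

We have $Z=\sum b_\lambda Z_\lambda$, where $b_\lambda$ is the character of
$\cB_\lambda$ and $Z_\lambda$ is the trace of $e^{-H/T}$ over the singlets of
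$\cH_\lambda$. The modular properties of branching functions \cite{KW} imply
that $(T/L)\log b_0\to\pi c_BT^2/6$, and that no $b_\lambda$ grows with a
larger exponent. Let $E^{(0)}$ be the lowest singlet eigenvalue of $H$ in
$\cH_0$, and set
\be\label{Pi}
\bar\epsilon=\limsup\frac{E^{(0)}}{2L},\qquad
\Pi(T)=\bar\epsilon+\limsup\frac{T}{2L}\log\sum_\lambda Z_\lambda\ \ge0 .
\ee
Since $b_0e^{-E^{(0)}/T}\le Z\le\sum b_\lambda\sum Z_\lambda$, it suffices to
show that $\bar\epsilon$ is finite and to bound $2\Pi$ by the remainders in
(\ref{main}) and (\ref{one}). The inequality $E_0\ge-T\log Z$ then gives
$\epsilon_0=2\bar\epsilon$. We embed each $\cH_\lambda$ in $\cF$ by means of
a lowest vector of $\cB_\lambda$, so that $\av{\Theta^B(u)}=O(L^{-2})$.

\sub{Properties of the free theory}

\noindent i) A diffeomorphism $\rho$ between circles is implemented by a
unitary $U_\rho$ commuting with $G$, and \cite{FH}
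\be\label{diff}
U_\rho^\dagger H_0U_\rho=\Theta(1/\rho')
+\frac{c}{12\pi}\int(\partial\rho'^{-1/2})^2 .
\ee
For smooth $\chi\ge0$ with a zero this implies
\be\label{qei}
\Theta(\chi)\ge-\frac{c}{12\pi}\int(\partial\sqrt\chi)^2 ,
\ee
and likewise for $\Theta^B$ and $\Theta^F$.

\medskip\noindent ii) Let $w$ be smooth, real and supported in an interval of
length $2\delta$, and let $e_n=e^{i\pi nu/\delta}$. Parseval's formula and
point splitting give
\begin{align}
J(w)^2+2\sum_{n\ge1}J(we_n)^\dagger J(we_n)
&=\frac{2\kappa\delta}{\pi}\,\Theta(w^2)+{\rm const},\label{sug}\\
\sum_{n=1/2,3/2,\dots}\frac{\pi n}{2\delta^2}\,\psi(we_n)^\dagger\psi(we_n)
&=\Theta^F(w^2)+{\rm const}.\label{fer}
\end{align}
The constants are the values of the left-hand sides in the vacuum on the
line. The sum in (\ref{fer}) may be replaced by $\int_0^\infty p\,dp/2\pi$,
with $e_n$ replaced by $e^{ipu}$.

\medskip\noindent iii) Lipschitz loops $g$ in $G$ act projectively on $\cF$ by
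unitaries $U(g)$ \cite{PS}. Those supported in an interval $I$ generate a
factor $\cA(I)$, which is the same in every module $\cH_\lambda$. The
operator $\Theta(\chi)$ is affiliated with it if $\chi$ is supported in $I$.
These algebras have the Reeh-Schlieder and split properties and are strongly
additive \cite{GF,TL}.

\medskip\noindent iv) Let $W$ be smooth and compactly supported, with
$0\le W\le1$ and $W=1$ on $I$. States with $\av{\Theta^F(W^2)}\le C$ form a
relatively norm-compact set on the fermion algebra of $I$. Each limit point
agrees on $I$ with a state of finite energy. This is a form of the local Fock
property \cite{GJ}. To see it, close an interval containing the support of
$W$ into a circle, take an auxiliary fermion $\psi'$ in its vacuum, and put
$\tilde\psi(f)=\psi(Wf)+\psi'(\sqrt{1-W^2}f)$. This is a canonical fermion,
equal to $\psi$ on $I$, and its energy is bounded by (\ref{fer}). States of
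bounded energy on a circle are given by a compact set of density matrices.

\sub{The interaction}

For real Lipschitz functions with $\tilde f-f=\xi+\bar\xi$ we have
\be\label{dy}
\|J(\tilde f)\|^2-\|J(f)\|^2
=2\,{\rm Re}\av{J(f+\tilde f)J(\xi)}+{\rm Re}\,[J(\xi),J(f+\tilde f)] .
\ee
The commutator is a number, because colour is summed.

Consider functions with $|f_n|\le C/(1+|n|)$. Apply (\ref{dy}) to their
Fourier truncations at $\Lambda$ and $2\Lambda$, with $\xi$ of positive
frequency. The commutator is then the increment of the vacuum variance.
Since $\sum_{n>0}J_{-n}J_n\le\kappa L_0$, the other term is at most
$C\Lambda^{-1/2}\av{L_0}^{1/2}(\av{L_0}+\log2\Lambda)^{1/2}$. This is summable
over dyadic $\Lambda$. Hence $:\!J(f)^2\!:$ exists as a form bounded by
$L_0+1$. In this class of functions it is norm continuous under convergence
of the $f_n$, and it is uniformly bounded below by $-\epsilon L_0-C_\epsilon$
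for every $\epsilon>0$.

For continuous $f$ the vacuum variance is the Coulomb energy
\be
v(f)=-\alpha\iint\log\left|\frac{2L}{\pi}\sin\frac{\pi(u-u')}{2L}\right|
df(u)\,df(u') .
\ee
If $f$ has jumps we omit their self-energies, and define
\be
[J(f)^2]=\,:\!J(f)^2\!:+\,v(f),\qquad \cE(I)=[J(1_I)^2] .
\ee
Then (\ref{H}) is a closed semibounded form, and $H$ has discrete spectrum.
By the continuity just shown, $[J(f)^2]$ can also be obtained by smearing the
jumps, subtracting their self-energies and removing the smearing. In
particular, for $I=[r,y]$,
\be\label{cov}
U_\rho^\dagger\,\cE(\rho I)\,U_\rho=\cE(I)+\alpha\log\big(\rho'(r)\rho'(y)\big).
\ee

\section{Null formulation of $QCD_2$}

A Cauchy slice is a function $t(x)$ with $|t'|\le1$. It defines nested
intervals $I_x=[r(x),y(x)]=[t(x)-x,t(x)+x]$ and a Hamiltonian
\be
H[t]=H_0+\frac{e^2}{2}\int_0^Ldx\,\cE(I_x) .
\ee
We show that its spectrum in each sector is independent of $t$, null slices
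included. This is the Tomonaga-Schwinger argument \cite{To}, and we need it
with an insertion. Suppose two slices agree on a range of $x$. Let $O$ be a
bounded Hermitian singlet in $\cA(I)$, with $I$ closed and inside the open
range swept there by $y(x)$. Then the spectra of $H[t]+O$ agree too.

Replace $t$ by $(1-\epsilon)t$, the integral by a Riemann sum, and each
$1_{I_{x_j}}$ by a smooth $f_j$ with very narrow edges. For $i<j$ we then have
$f_j=1$ on the support of $f_i$. Thus $J^a(f_j)$ acts on $J(f_i)$ as a global
rotation, and the Casimir operators $J(f_j)^2$ commute with each other. Those
which differ between the two slices commute with $O$ for the same reason.
These operators and their sums, with or without $H_0$, are essentially
self-adjoint on the smooth vectors of $L_0$, by Nelson's commutator theorem.
The loop group preserves this domain, so the commutation holds for the
spectral projections.

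Now translate one $f_j$ by an amount $a$, small enough to preserve the
nesting, and write the remaining terms as $H'=H_0+V$. The operator $H_0$
generates translations, and $V$ commutes with all the intermediate
translates of $J(f_j)^2$. By Trotter's formula, $e^{\pm iaH'}$ translates
$J(f_j)^2$ and leaves $H'$ fixed. The two Hamiltonians are therefore
unitarily equivalent. Finitely many such moves connect the two slices.
Finally we remove the smearing, the mesh and $\epsilon$, in this order. The
forms converge in norm and are uniformly coercive, so the eigenvalues
converge.

Differentiating the partition function with respect to the coefficient of
$O$, we also see that {\it the thermal expectation value of $O$ is the same on
both slices}.

\sub{The energy of a null step}

On a $y$-step, $r$ is fixed and $y$ runs over $[y_0,y_0+s]$. We call $r$ the
apex. Let $\bar f$ be the mean of $1_{[r,y]}$ over the step, and put
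\be
B_n=J\big((e^{2\pi in(u-y_0)/s}-1)1_{[y_0,y_0+s]}\big),\qquad
P=\sum_{n>0}\frac{B_n^\dagger B_n}{2\pi^2n^2} .
\ee
The non-zero Fourier coefficients in $y$ of $J(1_{[r,y]})$ are
$-B_n/2\pi in$, and $[B_n,B_n^\dagger]=kdn$. Damping them by $\gamma^{|n|}$
smears the jump at $y$ into a Poisson kernel, of mean self-energy
$-\alpha\log(s(1-\gamma^2)/2\pi)+o(1)$. In Parseval's formula the commutators
contribute $-\alpha\log(1-\gamma^2)$. Letting $\gamma\to1$ we obtain
\be\label{step}
\frac1s\int dy\,\cE([r,y])=[J(\bar f)^2]+P+\alpha\log\frac{s}{2\pi} .
\ee
For the null slice $t=x$ the step is the whole circle. On singlets this gives
the unitary equivalence
\be\label{null}
H\cong H_0+\frac{e^2L}{4\pi^2}\sum_{n>0}\frac{J_{-n}J_n}{n^2}
+\frac{e^2L}{2}:\!\Big(\sum_{n\ne0}\frac{J_n}{2\pi in}\Big)^2\!:
+\,e^2\alpha L\log\frac L\pi .
\ee
The second term is the light-cone Hamiltonian of \cite{KuS}. The third is the
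zero-mode term. From now on we choose units with $e=2$. The interaction on a
slice made of null steps is then $\int\cE\,(|dy|+|dr|)$.

We next bound the zero-mode term by the kinetic energy near the apex. Fix a
smooth $w\ge0$, supported in $(-1,1)$ and equal to 1 near 0, with
$\sum_jw(u-j)^2=1$. For $\delta\le s$ put $w_r(u)=w((u-r)/\delta)$ and
\be
\tau=\delta\,\Theta(w_r^2)+\frac{c}{12\pi}\int w'^2\ge0,\qquad
Y=[J(\bar f)^2]-\alpha\log2\pi\delta .
\ee
For dyadic $\Lambda$ we smear the jump at $r$ by setting
\be
f_\Lambda=\bar f-w_r\sum_{n>\Lambda}\frac{\sin(\pi n(u-r)/\delta)}{\pi n},
\qquad a_\Lambda=\|J(f_\Lambda)\| .
\ee
Apply (\ref{dy}) with
$\xi=w_r\sum_{\Lambda<n\le2\Lambda}e_n(u-r)/2\pi in$. By (\ref{sug}),
\be
\|J(\xi)\|\le C\eta,\qquad \eta^2\equiv(1+\av\tau)/\Lambda .
\ee
On the support of $w_r$, the derivative of $f_\Lambda$ is the Dirichlet
kernel plus a function bounded by $C/\delta$. The commutator in (\ref{dy}) is
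therefore $\alpha\log2+O(\Lambda^{-1/2})$, and
\be
|a_{2\Lambda}^2-a_\Lambda^2-\alpha\log2|\le C\eta(1+a_\Lambda+a_{2\Lambda}) .
\ee
It follows that $a_{2^j\Lambda}\le a_\Lambda+C(j+\eta)$. The smeared jump has
self-energy $\alpha\log(\Lambda/\delta)$ plus a constant, up to $o(1)$.
Summing over $j$ we find
\be\label{tail}
|\av Y-a_\Lambda^2+\alpha\log\Lambda-b|\le C\eta(1+a_\Lambda+\eta),
\ee
where $b$ depends only on $w$. Combining this with (\ref{step}),
\be\label{low}
\int dy\,\cE([r,y])\ge s\left[P+\frac12J(f_\Lambda)^2
+\alpha\log\frac{s\delta}{\Lambda}-C-\frac{C\tau}{\Lambda}\right].
\ee
The same bound holds for an $r$-step, whose apex is $y$.

\sub{An upper bound on the vacuum energy}

Take a reference circle of length 10, with apex 0, $\delta=1$ and step
$[4,5]$. For $A\ge1$ define
\be
H_{cell}=\frac\tau A+Y+P+\alpha\log A .
\ee
We claim that every smooth unit singlet vector $\Phi\in\cH_0$ satisfies
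\be\label{up}
\bar\epsilon\le\av{H_{cell}}_\Phi .
\ee
Let $0<q\le1$ be smooth, and define $\rho$ by $1/\rho'=sw^2/A+1/(sq)$. As
$s\to\infty$, the length $2L=\int\rho'$ takes all large values, while
$s\rho'(0)\to A$ and $\rho'/s\to q\,1_{\{w=0\}}$ boundedly. Use $U_\rho\Phi$
as a trial state on the null slice with apex $\rho(0)$. By (\ref{diff}),
(\ref{cov}) and $(\partial\sqrt{a^2+b^2})^2\le(\partial a)^2+(\partial b)^2$,
its energy divided by $s$ is in the limit at most
\be
\frac{\av\tau_\Phi}{A}
+\int_{\{w=0\}}dy\,q(y)\big[\av{\cE([0,y])}_\Phi+\alpha\log Aq(y)\big] .
\ee
Letting $q\to1_{[4,5]}$ gives (\ref{up}). In particular $E^{(0)}\le CL$.

\section{Thermal states on a staircase}

Fix $T$ and a sequence $L\to\infty$ realizing $\Pi(T)$. We pass to
subsequences freely. Expectation values now refer to the Gibbs state of
$H[t]$ on the singlets of $\bigoplus\cH_\lambda$. Its energy and its entropy
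$S$ do not depend on the slice. Constants may depend on an upper bound for
$T$, but not on the parameters $A,\theta,\ell$ below.

Fix a dyadic $A$ and $0<\theta<1/4$. Let $\ell\to\infty$ slowly with $L$, in
a way specified shortly, and put $\delta=A/\ell$. The staircase is a slice
made of repeated cells. Each cell is an $r$-step of length $\delta$ followed
by three $y$-steps with a common apex, of lengths $\theta\ell$, $\ell$ and
$\theta\ell$. The slice begins and ends with a $y$-step of length between
$\ell$ and $3\ell$. We always average the length of the first step over one
period.

The apexes $r_j$ of the $y$-steps are spaced by $\delta$. Hence
\be\label{part}
H_0=\Theta(\chi_\infty)
+\frac1\delta\sum_j\Big(\tau_j-\frac{c}{12\pi}\int w'^2\Big),\qquad
\chi_\infty=1-\sum_jw_{r_j}^2 .
\ee
By (\ref{qei}), $\sum\tau\le C(\delta H_0+L/\ell)$ for the apexes of either
kind. Apply (\ref{low}) to all steps with $\Lambda=KA$, where $K$ is a large
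dyadic constant. This gives
\be\label{coer}
H[t]\ge\frac12H_0+\sum_{steps}s\Big(P+\frac12J(f_\Lambda)^2\Big)-CL .
\ee
The same inequality holds on the null slice, with $\delta=1$ and $\Lambda$ a
large multiple of $L$. Thus $\bar\epsilon$ is finite. Moreover
$\av{H[t]}\le E^{(0)}+TS$, and comparison with the free Gibbs state gives
$TS\le\av{H_0}/4+CL$. On both slices, therefore,
\be\label{apr}
\av{H_0}+\sum_{steps}s\big(\av P+a_\Lambda^2\big)\le CL .
\ee

Omit the first and last three cells. Pull every other cell back to the
reference circle, by a diffeomorphism which is affine with slope $\delta$ on
$[-3,3]$ and with slope $\ell$ on $[4-\theta,5+\theta]$. Let $\sigma_L$ be the
mean of the resulting states. By (\ref{apr}), the expectation values of
$\tau/A$, $P$, $J(f_{KA})^2$ and $H_{cell}$ in $\sigma_L$ are bounded. Let
$\sigma$ be a weak limit point of $\sigma_L$.

\sub{Long waves are in the vacuum}

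We show that $\sigma$ is the vacuum state of the line on loops supported in
$I_S=[4-\theta/2,5+\theta/2]$. The idea is related to Tanimoto's uniqueness
theorem for ground states of loop algebras \cite{Ta}.

The Gibbs state is $G$-invariant, so $U(g)$ may be replaced by its average
over $G$. By Section 3 we may then evaluate it on the null slice through the
given step. The mean over cells becomes a mean over positions $y$ on the
circle, with bounded density.

On the null slice, the measures
$\mu^0_L=\sum_n\delta_{\pi n/L}\av{J_{-n}J_n}/2\pi^2n^2$ have bounded mass by
(\ref{apr}). They converge vaguely on $(0,\infty)$ to a finite measure. We
can therefore let $\ell\to\infty$ so slowly that $\ell/L\to0$ and
$\mu^0_L([1/n\ell,n/\ell])\to0$ for every $n$. Let $h$ be a compactly
supported $H^1$ function, and let $J_+$ denote the positive-frequency part of
$J$. The mean over $y$ of $\|J_+(h((u-y)/\ell))\|^2$ equals
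\be\label{soft}
\frac12\int|\ell p\,\hat h(\ell p)|^2d\mu^0_L(p)\longrightarrow0 ,
\ee
because $p\hat h(p)$ vanishes at 0 and at $\infty$. The convergence is uniform
on $H^1$-compact sets of functions with a common support.

Now measure lengths in units of $\ell$. Let $f$ be a small Lie-algebra valued
Lipschitz function supported in $I_S$, and let $g_a$ be the loop with
$U(g_a)=e^{iaJ(f)}$, $0\le a\le1$. Write $h=h_++h_-$, where $h_-$ is the
negative-frequency part. The equation
\be
h=f+(1-{\rm Ad}\,g_a^{-1})h_-
\ee
is solved in $H^1$ by a Neumann series. Its solution is supported in $I_S$,
is continuous in $a$, and converges uniformly in $a$ as the circle becomes
the line. Since $f=h_++{\rm Ad}\,g_a^{-1}h_-$,
\be
U(g_a)J(f)=U(g_a)J(h_+)+J(h_-)U(g_a)+z(a)U(g_a) ,
\ee
where $z(a)$ is a number independent of the state. The zero mode annihilates
singlets, so the first two terms have vanishing mean expectation value by
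(\ref{soft}). In the limit, $\av{U(g_a)}$ obeys the same first-order equation
in $a$ as in the vacuum. Thus $\sigma$ equals the vacuum state on loops near
the identity.

Let $(\pi,\Omega_\sigma)$ be the GNS representation of $\sigma$, and $\Omega$
the vacuum. The map $U(g)\Omega\mapsto\pi(U(g))\Omega_\sigma$ is isometric for
$g$ near 1. These vectors $U(g)\Omega$ are total for any neighbourhood of 1,
by differentiation and the Reeh-Schlieder property. The isometry therefore
extends and intertwines all loops near 1. They generate the group, which
proves the claim.

\sub{The energy of a cell}

The measures
\be
\mu_L=\sum_{n>0}\delta_{2\pi n/\ell}\,
\frac{\sigma_L(B_n^\dagger B_n)}{2\pi^2n^2}
\ee
converge vaguely on $(0,\infty)$ to a measure $\mu$ of finite mass $|\mu|$. It
is the light-cone energy of the excitations of finite wavelength. We show
that this energy cannot be recovered from the zero mode:
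\be\label{cell}
\lim\sigma_L(H_{cell})\ge\bar\epsilon+|\mu| .
\ee
The method is to reproduce the long-wave part of $\sigma$ by a vector which
can be used in (\ref{up}).

Put $I_R=[-3/2,3/2]$. The complement of $I_R\cup I_S$ consists of an inner
arc, on which $\bar f=1$, and an outer arc. Let $\cG$ be the group of
Lipschitz loops equal to 1 on the outer arc and to a constant $g_{in}$ on the
inner arc. Let $N_R\subset G$ be the finite central kernel of $R$. Let
$\cG_1\subset\cG_R$ be the subgroups with $g_{in}=1$ and $g_{in}\in N_R$. We
restrict $\pi$ to the subspace generated from $\Omega_\sigma$ by $\cG$ and
$\cA([-2,2])$. We show in three stages that it is contained in a multiple
of $U$.

\medskip\noindent a) Apply iv) with $W^2=\sum_{|j|\le2}w(u-j)^2$. It shows
that $\sigma$ is normal on $\cA([-2,2])$. On loops in $I_S$ it is the vacuum.
Both algebras are normalized by $\cG$, so $\pi$ gives commuting normal
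representations of $\cA([-2,2])$ and $\cA(I_S)$. By the split property there
is a type I factor between $\cA(I_R)$ and $\cA([-2,2])$, and it factorizes
the representation space. Hence $\pi|_{\cG_1}$ extends to a normal
representation of the factor
$\cA(I_R)\otimes\cA(I_S)\cong\cA(I_R)\vee\cA(I_S)$.

\medskip\noindent b) An element $z\ne1$ of $N_R$ acts on $\cA(I_S)$ through a
path from $z$ to 1, constant near the ends of $I_S$. This automorphism is
outer. Otherwise, by strong additivity, the spectral flow by $z$ would be
implemented in $\cH_0$, whereas it maps $\cH_0$ to a different module. The
crossed product of a factor by an outer action of a finite group is a factor,
and its representations are normal whenever their restrictions are. Hence
$\pi|_{\cG_R}$ is contained in a multiple of $U|_{\cG_R}$.

\medskip\noindent c) A loop in $\cG$ near 1 is the product of
$\exp(Xf_{KA})$, with $X$ small in the Lie algebra, and a loop in $\cG_1$ near
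1. Since $\sigma_L(J(f_{KA})^2)$ is bounded, $\pi$ is continuous on $\cG$.
Now $\cG/\cG_R=G/N_R$ is compact, so
\be
\pi\subset\pi\otimes L^2(G/N_R)\cong{\rm Ind}_{\cG_R}^{\cG}\,\pi|_{\cG_R} .
\ee
By b), this is contained in a multiple of $U\otimes L^2(G/N_R)$. Every
irreducible representation $V$ of $G/N_R$ occurs in some $R^{\otimes n}$.
Choose $n$ orthonormal wave packets $\phi_1,\dots,\phi_n$ of high frequency,
supported in the inner arc. The bounded map
\be
\Psi\otimes v\mapsto v_{i_1\dots i_n}\,
\psi^{i_1}(\phi_1)^\dagger\cdots\psi^{i_n}(\phi_n)^\dagger\Psi
\ee
intertwines $U\otimes V$ with $U$. On any fixed vector it becomes isometric
as the frequency tends to infinity. These intertwiners have no common kernel,
so $U\otimes V$ is contained in a multiple of $U$. The same is therefore true
of $\pi$.

\medskip
It follows that $\sigma|_\cG$ extends to a normal state on the algebra of the
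complement of the outer arc. By iii) we can realize this algebra on $\cH_0$,
and by averaging we can make the extension $G$-invariant. Let
$\Phi\in\cH_0$ be its unique vector representative in the natural cone of the
vacuum. The group $G$ preserves this cone, so $\Phi$ is a singlet.

The operators $\tau$, $J(f_\Lambda)^2$ and $B_n^\dagger B_n$ are positive, and
their expectation values are lower semicontinuous under our limit. For
$B_n^\dagger B_n$, write it as a sum of two Hermitian squares minus a constant.
Hence their values in $\Phi$ are at most their limits in $\sigma_L$. Modes
with fixed $n$ do not contribute to $\mu$, so
\be\label{Pgain}
\lim\sigma_L(P)\ge\av P_\Phi+|\mu| .
\ee

It remains to smooth $\Phi$. Let $\Phi_\epsilon$ be the normalized mean of its
rotations by angles at most $\epsilon$, with a smooth positive weight. On
$I_S$ the vector $\Phi$ gives the translation-invariant vacuum. On $I_R$ it
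agrees with a state of finite energy, by iv). Under small rotations $\av P$ is
therefore constant, and $\av\tau$ and $a_\Lambda$ are continuous; for
$a_\Lambda$, note that $f_\Lambda$ changes only inside $I_R$ and $I_S$. By the
triangle inequality, the upper limits of these three quantities in
$\Phi_\epsilon$ do not exceed their values in $\Phi$. By (\ref{tail}), $\av Y$
differs from $a_\Lambda^2-\alpha\log\Lambda+b$ by
$O(\Lambda^{-1/2}\log\Lambda)$ at fixed $A$, both in $\sigma_L$ and in
$\Phi_\epsilon$ for small $\epsilon$. Insert $\Phi_\epsilon$ in (\ref{up}),
use (\ref{Pgain}), and let first $\epsilon\to0$ and then $\Lambda\to\infty$.
This proves (\ref{cell}).

We now add up the energy of the staircase. By (\ref{step}), the middle step
of a cell together with $\tau_j/\delta$ contributes $\ell H_{cell}$. By
(\ref{low}) and (\ref{apr}), the steps of length $\theta\ell$ contribute at
least $-C\theta|\log\theta|L$. The $r$-steps, and the omitted end portions
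with their terms $\tau_j/\delta$, contribute at least $-o(L)$. The constants
in (\ref{part}) contribute $-CL/A$. Put
\be
\epsilon_+=\lim\frac{\av{\Theta(\chi_\infty)}}{2L}\ge0,\qquad
\varsigma=\lim\frac{S}{2L} .
\ee
Since the free energy is $\av H-TS$, we arrive at
\be\label{key}
0\le\Pi(T)\le T\varsigma-\epsilon_+-|\mu|
+C\left(A^{-1}+\theta|\log\theta|\right).
\ee

\section{Entropy of the colour sector}

Fix a smooth $\vartheta$, supported inside $(0,1)$, with $0\le\vartheta\le1$
and $\int\vartheta\ge1-\theta$. For a local operator $X$, let $\bk X$ be the
limit of the mean expectation value of its translates over the middle steps,
with weight $\vartheta((u-y_0)/\ell)$. This bulk average is translation
invariant and ignores a fraction $O(\theta)$ of the circle. Applying
(\ref{qei}) to the difference between $(1+\theta)\chi_\infty$ and the smoothed
weight, we find for $\chi\ge0$
\be\label{bulk}
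\bk{\Theta(\chi)}\le(1+C\theta)\,\epsilon_+\int\chi,\qquad
\bk{\Theta^B(\chi)}=0 .
\ee

By (\ref{apr}), the form $\bk{J(f)^\dagger J(f)}$ extends continuously to
Schwartz functions. By the Bochner-Schwartz theorem it is the integral of
$|\hat f|^2$ against a positive measure. To bound it, expand a translate of a
compactly supported $f$ in the modes $B_n$ of its step. Then enlarge the set
of translates to all cyclic translates within the step. Parseval's formula
gives
\be
(1-\theta)\bk{J(f)^\dagger J(f)}\le
\frac12\int p^2\big(|\hat f(p)|^2+|\hat f(-p)|^2\big)d\mu
+\alpha\int_0^\infty p|\hat f(-p)|^2dp .
\ee
Thus the measure has no atom at $p=0$. Its odd part is fixed by the current
commutator. We may therefore write
\be\label{nu}
\bk{J(f)^\dagger J(f)}=\av{J(f)^\dagger J(f)}_{vac}
+\alpha\int_0^\infty p\big(|\hat f(p)|^2+|\hat f(-p)|^2\big)d\nu(p),
\ee
with $\nu\ge0$, and
\be\label{mom}
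2\alpha\int\frac{d\nu}{p}\le\frac{|\mu|}{1-\theta},\qquad
\frac{c}{2\pi}\int p\,d\nu\le(1+C\theta)\,\epsilon_+ .
\ee
The second inequality follows from (\ref{sug}), (\ref{bulk}) and Fatou's
lemma.

\sub{Arbitrary group and representation}

The entropy is at most that of the Gaussian fermion state with the same
two-point function. We estimate the latter by the Berezin-Lieb method
\cite{Li}. Let $\phi$ be smooth, real and normalized, with compact support of
width $D/T$ and fixed shape. Its translates, multiplied by $e^{ipu}$, resolve
the identity. Let $n(u,p)$ be their occupation numbers, averaged over the
components of $R$, and let $s_F(n)=-n\log n-(1-n)\log(1-n)$. By concavity,
\be
S\le\dim R\int du\int_0^\infty\frac{dp}{2\pi}\,s_F(n(u,p)) .
\ee
The inequality $s_F(n)\le\gamma pn+e^{-\gamma p}$, for $\gamma>0$, shows that
$\int s_F(n)dp\le C(\int pn\,dp)^{1/2}$. It also shows that large $p$
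contributes uniformly little when $\int pn\,dp$ is bounded. Let $n(p)$ be the
bulk average. Using concavity, (\ref{fer}), (\ref{apr}) and (\ref{bulk}), we
get for $T\le1\le D$
\be\label{ent}
\varsigma\le\dim R\int_0^\infty\frac{dp}{2\pi}s_F(n(p))+C\sqrt\theta,\qquad
\int_0^\infty pn(p)\,dp\le C\Big(\epsilon_++\frac{T^2}{D^2}\Big).
\ee
Choose $\theta=T^6$ and $A$ of order $T^{-3}$. Then (\ref{key}) and
(\ref{ent}) imply
\be\label{small}
\epsilon_++|\mu|\le CT^2 .
\ee

Now fix $D$, let $T\to0$ along any sequence, and measure lengths in units of
$1/T$. By (\ref{bulk}) and (\ref{small}), the bulk states have bounded energy
density in these units. By iv), a subsequence converges in norm on an
interval containing the support of $\phi$. The limit $\omega$ agrees there
with a state of finite energy.

The last term in (\ref{nu}) is at most $C|\mu|\sup|p\hat f(p)|^2$. The
supremum is invariant under dilations, and $|\mu|\to0$. By lower
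semicontinuity, $\omega(J(f)^\dagger J(f))$ is at most its vacuum value for
every $f$ supported in the interval. Then (\ref{sug}) gives
$\omega(\Theta(\phi^2))\le0$. The operator $\Theta^B(\phi^2)$ is local and
bounded below, so (\ref{bulk}) gives $\omega(\Theta^B(\phi^2))\le0$. Hence
$\omega(\Theta^F(\phi^2))\le0$, and by (\ref{fer})
\be
\int_0^\infty p\,n_\omega(p)\,dp\le C/D^2 .
\ee
The rescaled occupation numbers converge pointwise to $n_\omega$, and their
tails are controlled by (\ref{ent}) and (\ref{small}). Therefore
$\limsup\varsigma/T\le C/D$. The bound (\ref{ent}) holds for every $D$, so
$\varsigma=o(T)$. By (\ref{key}), $\Pi(T)=o(T^2)$. This proves (\ref{main}).

\sub{$SU(N)$ with one flavour}

Here $k=1$ and $c=N-1$, and only $\cH_0$ contains singlets. They have weight
zero, and so lie in the Fock space of the $N-1$ Cartan oscillators
$J^i_n/\sqrt n$ \cite{FK}. In a singlet state the two-point function of the
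currents is proportional to $\delta^{ab}$. Thus $\nu$ is the occupation
measure of each Cartan boson. In our units $m^2/4=\kappa/\pi$, and (\ref{mom})
gives
\be\label{disp}
\epsilon_++|\mu|\ge(1-C\theta)(N-1)\int\frac{d\nu(p)}{2\pi}\,E(p),\qquad
E(p)=p+\frac{m^2}{4p} .
\ee

Keep $T$ fixed, take $\zeta$ small, and put $\theta=\zeta^3$. Let
$s_B(n)=(1+n)\log(1+n)-n\log n$, which satisfies
\be\label{gibbs}
s_B(n)\le\gamma n-\log(1-e^{-\gamma}),\qquad\gamma>0 .
\ee
Apply (\ref{gibbs}) with $\gamma=\sqrt\zeta\,p$ to the modes outside
$[\zeta,1/\zeta]$. By (\ref{apr}), their entropy per unit length tends to zero
with $\zeta$. By subadditivity we need only treat the remaining modes, which
contain at most $CL/\zeta$ quanta.

Their entropy is bounded by that of the Gaussian state, and hence by
$(N-1)\iint s_B(n(u,p))\,du\,dp/2\pi$. Here we use wave packets with a smooth
normalized frequency profile of width $\zeta^2$. The edges of the band and
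the region ignored by the bulk average have phase-space area $O(\zeta^2L)$.
By concavity they contribute $O(\zeta^2|\log\zeta|L)$. Elsewhere the mean of
$n(u,p)$ tends to the convolution of $\nu$ with the squared profile, by
(\ref{nu}). The function $E$ changes by a factor $1+O(\zeta)$ across a packet.
Using (\ref{gibbs}) with $\gamma=(1-C\zeta)E(p)/T$ and then (\ref{disp}), we
obtain
\be
T\varsigma-\epsilon_+-|\mu|\le-(N-1)\,T\int_0^\infty\frac{dp}{2\pi}
\log\left(1-e^{-E(p)/T}\right)+o(1)
\ee
as $\zeta\to0$, uniformly in $A$. Insert this in (\ref{key}) and let
$A\to\infty$, $\zeta\to0$. The substitution $q=p-m^2/4p$ gives
$E=\sqrt{q^2+m^2}$ and $dp=\frac12(1+q/E)dq$. The odd term integrates to zero,
and the resulting bound on $2\Pi$ is (\ref{one}).

\section{Discussion}

The BRST analysis of \cite{CRS} shows that a conformal sector survives at
finite coupling. We have shown that its cohomology accounts for the whole
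$T^2$ term of the pressure. The infrared central charge so defined is
$\frac12\dim R-kd/(k+h^\vee)$, as conjectured in \cite{DGY}. In particular it
vanishes for one adjoint Majorana quark and every simple gauge group. For the
model of \cite{CRS} the rest of the pressure is
$O(T^{3/2}e^{-m/T})$ at low temperature.

Equation (\ref{null}) gives a precise meaning to the non-local formulation.
Its second term has the form of the $\beta$-interaction, with the zero mode
of $\partial_+^{-1}J$ omitted, and its third term restores that mode. As a
check, for a unit Abelian charge the Hamiltonian (\ref{null}) is quadratic.
With $L=\pi$, its frequencies $\Omega$ solve
$\sum_{n\in\mathbb Z}(n^2-\Omega n+e^2/4\pi)^{-1}=0$. The solutions are
$\Omega^2=j^2+e^2/\pi$ with $j=1,2,\dots$, the spectrum of the Schwinger boson
on the interval.

Our results concern the thermodynamic limit. They do not count the vacua on a
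circle, nor give a gap between individual levels uniformly in $L$. Beyond the
one-flavour model we expect the remainder in (\ref{main}) to be exponentially
small as well, but have proved only that it is $o(T^2)$.

\end{document}
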